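\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\usepackage{bm}
\begin{document}

\title{Ferromagnetic Resonance without a Kittel Mode in Large Spinor Dipolar Bose--Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ferromagnetic resonance in harmonically trapped spinor dipolar condensates without the single-mode approximation. The spin and the three aspect ratios are arbitrary, and a strong magnetic field lies along a trap axis. Starting from the linearized, Larmor-averaged Gross--Pitaevskii equations, we prove that no Kittel or Walker mode survives the Thomas--Fermi limit. The spin-wave spectrum becomes a purely absolutely continuous band with explicit edges, and the largest weight of any single mode tends to zero as the atom number grows. The proof rests on an exact positive-commutator identity. The Kittel frequency is only the center of gravity of a continuous line, whose width we obtain in closed form. In this limit the precession signal decays without dissipation, while the spin current grows at least linearly in time.
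\end{abstract}

\maketitle

\section{INTRODUCTION}

Ferromagnetic resonance (FMR) measures the field that a magnet exerts on itself. For a uniformly magnetized ellipsoid, Kittel found a mode in which all spins precess together \cite{Kittel}. In a strong field its frequency is
\begin{equation}\label{eq:Kittel}
\omega=\omega_L+\tfrac12(1-3N_z)\,\omega_M ,
\end{equation}
where $\omega_L$ is the Larmor frequency, $\omega_M$ is the magnetization in frequency units, and $N_z$ is the demagnetizing factor along the field. Walker showed that this mode belongs to an infinite family of sharp magnetostatic modes \cite{Walker}.

Yasunaga and Tsubota carried FMR over to spin-1 Bose--Einstein condensates (BECs) with a magnetic dipole-dipole interaction (MDDI) \cite{YT}. They obtained Kittel's formula from the Gross--Pitaevskii (GP) equations under the single-mode approximation (SMA). Beyond the SMA, their two-dimensional simulations showed spin currents and a trap-dependent frequency, but could not separate the effect of shape from that of density.

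Other studies have treated related regimes. Spin textures produced by the inhomogeneous dipolar field were predicted in Ref.~\cite{KSU} and observed in Ref.~\cite{Eto}. Low-lying modes of pancake-shaped clouds were computed numerically \cite{HK}. Marti {\it et al.} measured a dipolar magnon gap and described it in a local-density approximation \cite{Marti}, and Saito and Kunimi analyzed that experiment by simulation and with a fixed-profile ansatz \cite{SK}. Lepoutre {\it et al.} observed discrete spin modes governed by kinetic energy, and included the MDDI for a uniform gas \cite{Lepoutre}. To our knowledge, it has not been determined whether any sharp resonance persists in a large three-dimensional cloud. There the static dipolar field dephases the spins, while the dynamic dipolar field, which is of the same order, couples them.

A similar question arises for internal and inertial waves in fluids. Under dynamical hypotheses, the spectrum near a regular frequency is absolutely continuous apart from finitely many eigenvalues \cite{CS,DZ}, and such eigenvalues can occur \cite{Tao}. Inertial waves in an ellipsoid, on the other hand, have a complete set of polynomial modes \cite{CV}. We borrow commutator methods from the first line of work and polynomial methods from the second.

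In this paper we settle the question for harmonic traps with the field along a principal axis. We prove that the Thomas--Fermi (TF) cloud has no normal spin-wave mode at any frequency, and that its whole spectrum is absolutely continuous. Thus the SMA, which assigns unit weight to one mode, fails for large clouds of every shape, including the sphere. The main new ingredient is the identity \eqref{eq:positive}.

Section \ref{sec:form} gives the spin-wave equation, and Sec.~\ref{sec:TF} proves its convergence to the TF limit. In Sec.~\ref{sec:beyond} we determine the limiting spectrum, the position and width of the line, and the growth of the spin current. Section \ref{sec:concl} summarizes the results and their scope.

\section{FORMULATION}\label{sec:form}

We consider $N$ atoms of mass $M$ and spin $f\ge1$, with components $\psi_\alpha$, in the trap $V=\frac12M\sum_i\omega_i^2r_i^2$. The field is along $z=r_3$. We assume that the Larmor precession is much faster than all other motion, and use the standard averaged MDDI energy \cite{KSU},
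\begin{equation}
\mathcal E_{\rm dd}=\frac{c_{\rm dd}}2\int d{\bf r}\,\Big(F_zKF_z-\frac12F_-KF_+\Big).
\end{equation}
Here $c_{\rm dd}=\mu_0(g_F\mu_B)^2/4\pi$, ${\bf F}$ is the spin density in units of $\hbar$, and $F_\pm=F_x\pm iF_y$. The operator $K$ is convolution with $(1-3z^2/r^2)/r^3$. It equals $4\pi(\frac23-P)$, where $P$ multiplies the Fourier component of wave vector $\bm\kappa$ by
\begin{equation}
p=(\kappa_1^2+\kappa_2^2)/|\bm\kappa|^2,\qquad 0\le p\le1 .
\end{equation}

Initially only $\psi_f=\phi$ is occupied. With $\rho=|\phi|^2$ and $\int\rho=N$, the energy is
\begin{equation}\label{eq:energy}
\mathcal E[\phi]=\int d{\bf r}\,\Big(\frac{\hbar^2}{2M}|\nabla\phi|^2+V\rho+\frac12\rho\,G\rho\Big),
\end{equation}
where $G=g+c_{\rm dd}f^2K$ and $g$ is the contact coupling for total spin $2f$. We work in the stable range $0<\epsilon_{\rm dd}<1$, with $\epsilon_{\rm dd}=4\pi c_{\rm dd}f^2/3g$. Then $G\ge g(1-\epsilon_{\rm dd})>0$, and $\mathcal E$ has a unique nonnegative minimizer $\phi$ \cite{Bao}. It obeys $H_{\rm GP}\phi=0$, where
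\[
H_{\rm GP}=-\hbar^2\nabla^2/2M+V+(G\rho)-\mu .
\]

A small tilt of the spins populates $\psi_{f-1}=u$. The energy is invariant under $\psi_\alpha\to e^{i(f-\alpha)\theta}\psi_\alpha$, so at linear order $u$ couples neither to $u^*$ nor to the other components. We have $F_z=f\rho+(f-1)|u|^2$ and $F_+=\sqrt{2f}\,\phi u$. A pair of atoms in the sublevels $f$ and $f-1$ scatters only with total spin $2f$, so the contact energy density is $\frac g2(\rho+|u|^2)^2$ up to $O(|u|^4)$. In the frame rotating at the splitting $\omega_L$ of these sublevels, the GP equations therefore give
\[
i\hbar\partial_tu=H_{\rm GP}u-c_{\rm dd}f\big[(K\rho)u+\tfrac12\phi K(\phi u)\big]\equiv Lu .
\]
Introducing the function $\Phi_\rho=(1-P)\rho$, we can write
\begin{equation}\label{eq:L}
L=H_{\rm GP}+4\pi c_{\rm dd}f\big(-\Phi_\rho+\tfrac12\phi P\phi\big).
\end{equation}
The last two terms are the static and dynamic demagnetizing fields.

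By elliptic regularity, $\phi$ and $\rho$ lie in the Sobolev space $H^2\subset L^\infty$, and hence so do $G\rho$ and $\Phi_\rho$. Thus $L$ is a harmonic oscillator plus a bounded operator, and its spectrum is discrete. A short, weak pulse prepares $u\propto\phi$. The normalized total transverse spin in the rotating frame is then
\begin{equation}\label{eq:signal}
S_N(t)=\frac1N\int d{\bf r}\,\phi\,e^{-iLt/\hbar}\phi=\sum_jZ_je^{-i\varepsilon_jt/\hbar}.
\end{equation}
The $\varepsilon_j$ are the distinct eigenvalues of $L$. The weights $Z_j\ge0$ sum to one and give the strengths of the FMR lines. The SMA replaces this sum by a single term.

\section{FMR IN THE THOMAS--FERMI LIMIT}\label{sec:TF}

\subsection{Dipolar field of the cloud}

For an ellipsoid with radii $R_i$ we use the coordinates $x_i=r_i/R_i$ and wave numbers $k_i=R_i\kappa_i$. The cloud becomes the unit ball $\Omega$. We put $n=1-|x|^2$ in $\Omega$ and $n=0$ outside.

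Let $T(k)$ be a smooth, even Fourier multiplier that depends only on the direction of $k$. Let $\tilde w(s,e)$ be the integral of a compactly supported function $w$ over the plane $x\cdot e=s$. Fourier inversion in polar coordinates gives, in the sense of distributions,
\begin{equation}\label{eq:Radon}
(Tw)(x)=-\frac1{2\pi}\big\langle T(e)\,\partial_s^2\tilde w(x\cdot e,e)\big\rangle_e ,
\end{equation}
where $\langle\cdot\rangle_e$ is the average over unit vectors $e$.

Suppose that $w$ is a polynomial of degree $l$ in $\Omega$ and zero outside. The plane sections are disks of radius $\sqrt{1-s^2}$, over which odd monomials in the in-plane coordinates integrate to zero. For $|s|<1$, $\tilde w$ is therefore a polynomial in $s$ of degree at most $l+2$. Hence $Tw$ is a polynomial of degree at most $l$ in $\Omega$, as in the classical theory of Ferrers \cite{Chandra}.

For $w=n$ we have $\tilde w=\frac\pi2(1-s^2)^2$ on $|s|\le1$. This joins zero with a continuous derivative, so for all $x$
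\begin{equation}\label{eq:Tn}
(Tn)(x)=\big\langle T(e)\,[1-3(x\cdot e)^2]\,1_{|x\cdot e|<1}\big\rangle_e .
\end{equation}
In particular, inside $\Omega$,
\begin{gather}
\Phi_n=N_z-b(x),\qquad b(x)=\sum_ib_ix_i^2,\label{eq:Phi}\\
N_z=\langle1-p\rangle_e,\qquad b_i=3\langle(1-p)e_i^2\rangle_e .\label{eq:bi}
\end{gather}
Taking $w=1_\Omega$ in Eq.~\eqref{eq:Radon} shows that $N_z$ is the usual demagnetizing factor. For every shape,
\begin{equation}\label{eq:order}
b_1+b_2+b_3=3N_z,\qquad b_3>b_1,b_2>0 .
\end{equation}
To prove $b_3>b_1$, pair each $e$ with the vector obtained by exchanging $e_1$ and $e_3$. The function $1-p=R_3^{-2}e_3^2/\sum_iR_i^{-2}e_i^2$ is larger at the member of the pair with $e_3^2>e_1^2$. Hence $\langle(1-p)(e_3^2-e_1^2)\rangle_e>0$. The same argument applies to $b_2$.

The TF density of a dipolar BEC is an inverted parabola \cite{ODell}. We need its equilibrium condition outside the cloud as well, so we derive it briefly. Drop the kinetic term in Eq.~\eqref{eq:energy} and minimize over densities $n_0n$ with $n_0=15N/(8\pi R_1R_2R_3)$. A minimum exists, because the trap energy is proportional to $\sum_i\omega_i^2R_i^2$ and the interaction energy is at least a positive constant times $(R_1R_2R_3)^{-1}$.

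By Eq.~\eqref{eq:Tn}, $V+n_0Gn=\mu_{\rm TF}+\sum_iU_ix_i^2$ in $\Omega$, with constants $\mu_{\rm TF}$ and $U_i$. The derivative of the energy with respect to $\ln R_i$ is proportional to $U_i\int nx_i^2$, so $U_i=0$. Outside $\Omega$, the directions omitted in Eq.~\eqref{eq:Tn} have $G(e)[1-3(x\cdot e)^2]<0$, so $Gn$ lies above its quadratic continuation. (Compare Ref.~\cite{Mateu} for anisotropic Coulomb energies.) We conclude that
\begin{equation}\label{eq:U}
U\equiv V+n_0Gn-\mu_{\rm TF}\ge0,\qquad U=0\ \text{in }\Omega .
\end{equation}

\subsection{Limit of large atom number}

We now let $N\to\infty$ with the trap and the couplings fixed. We measure lengths in units of $R_i$, density in units of $n_0$, time in units of $1/\omega_M$, and energy in units of
\begin{equation}
\hbar\omega_M=4\pi c_{\rm dd}fn_0 .
\end{equation}
Since $R_i\propto N^{1/5}$ and $n_0\propto N^{2/5}$, the atom number enters only through the kinetic operator $-\sum_ih_i^2\partial_i^2$, where
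\begin{equation}\label{eq:h}
h_i^2=\hbar/(2M\omega_MR_i^2)\propto N^{-4/5}.
\end{equation}

In these units $\int\rho=\int n$, and Eq.~\eqref{eq:U} gives
\begin{align*}
\mathcal E[\phi]-\mathcal E_{\rm TF}={}&\sum_ih_i^2\int|\partial_i\phi|^2+\int U\rho\\
&+\frac12\int(\rho-n)\,G(\rho-n).
\end{align*}
All three terms are nonnegative. Smooth approximations of $\sqrt n$, used as trial functions, show that the left side tends to zero. Therefore $\rho\to n$ in $L^2$. Since $|\phi-\sqrt n|^2\le|\rho-n|$, we have $\phi\to\sqrt n$ in $L^4$. This implies convergence in $L^2(\Omega)$, and then in $L^2(\mathbb R^3)$ because the two functions have equal norms. The relation $\mu\int\rho=\mathcal E+\frac12\int\rho G\rho$ gives $\mu\to\mu_{\rm TF}$.

The operator $P$ is bounded on $L^4$ by the Calder\'on--Zygmund theorem. With H\"older's inequality, it follows that $Lu\to L_\infty u$ in $L^2$ for every $u\in C_c^\infty(\mathbb R^3)$, where
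\[
L_\infty=U-\Phi_n+\tfrac12\sqrt n\,P\sqrt n .
\]
These functions form a core for both $L$ and $L_\infty$. Consequently $e^{-iLt}\to e^{-iL_\infty t}$ strongly \cite{RS}.

The operator $L_\infty$ leaves $L^2(\Omega)$ invariant. There we write $u=\sqrt n\,\chi$, so that $\chi$ is the local complex tilt of the spin. We use the inner product $(\chi,\chi')=\int_\Omega n\chi^*\chi'$ and denote its norm by $\|\cdot\|$. Then $L_\infty=A-N_z$, with the bounded self-adjoint operator
\begin{equation}\label{eq:A}
A\chi=b\chi+\tfrac12P(n\chi).
\end{equation}
From here on, a multiplier acts on a function extended by zero, and the result is restricted to $\Omega$. A spectral value $\lambda$ of $A$ corresponds to the physical frequency
\begin{equation}\label{eq:freq}
\omega=\omega_L+(\lambda-N_z)\,\omega_M .
\end{equation}
We have proved that, for each $t$,
\begin{equation}\label{eq:limit}
S_N(t)\to S(t)=e^{iN_zt}\,\frac{(1,e^{-iAt}1)}{(1,1)} .
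\end{equation}
Equivalently, the distribution of the weights $Z_j$ converges weakly to the spectral measure of $A-N_z$ in the uniform state $\chi=1$.

For a uniform magnet, $n$ and the static field would be constant. The operator would then preserve the polynomials of degree at most $l$, and would have a complete set of polynomial eigenfunctions, the Walker modes. In the condensate, $A$ can raise the degree by two.

\section{FMR BEYOND THE SINGLE-MODE APPROXIMATION}\label{sec:beyond}

\subsection{Absence of normal modes}\label{sub:nomodes}

Let $B={\rm diag}(b_1,b_2,b_3)$, and define the generators of isotropic and anisotropic dilations,
\[
E=x\cdot\nabla,\qquad E_B=(Bx)\cdot\nabla .
\]
On $\mathbb R^3$ we have $[E,P]=0$ and $[E_B,P]=Q$, where $Q$ has the multiplier $q=-(Bk)\cdot\nabla_kp$. Explicitly,
\begin{equation}\label{eq:q}
q=\frac{2\kappa_3^2\,[(b_3-b_1)\kappa_1^2+(b_3-b_2)\kappa_2^2]}{|\bm\kappa|^4}.
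\end{equation}
By Eq.~\eqref{eq:order}, $q\ge0$, and $q$ vanishes only where $p=0$ or $p=1$.

Let $\chi$ be a polynomial and put $m=n\chi$. Because $m$ vanishes on the surface, differentiating its zero extension produces no surface terms. Using $En=-2|x|^2$ and $E_Bn=-2b$, we find
\begin{align*}
[E,A]\chi&=2b\chi-P(|x|^2\chi),\\
[E_B,A]\chi&=2|Bx|^2\chi-P(b\chi)+\tfrac12Qm .
\end{align*}
The essential step is to combine the two dilations into
\begin{equation}
D=EA-E_B .
\end{equation}
Since $A\chi$ is again a polynomial, the commutator $\Gamma=[A,D]=[E_B,A]-[E,A]A$ follows from the two formulas above:
\begin{align}
\Gamma\chi={}&2(|Bx|^2-b^2)\chi-bPm-P(bm)\nonumber\\
&+\tfrac12P(|x|^2Pm)+\tfrac12Qm .\label{eq:Gamma}
\end{align}
This expression defines a bounded operator on the whole Hilbert space. We insert $|Bx|^2-b^2=|x\times Bx|^2+n|Bx|^2$ and complete the square, which gives
\begin{align}
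(\chi,\Gamma\chi)={}&2\int_\Omega n\,|x\times Bx|^2|\chi|^2\nonumber\\
&+2\int_\Omega\big|m\,Bx-\tfrac12(Pm)\,x\big|^2\nonumber\\
&+\frac12\int\frac{d^3k}{(2\pi)^3}\,q\,|\hat m|^2 .\label{eq:positive}
\end{align}
As $q>0$ almost everywhere, $(\chi,\Gamma\chi)>0$ for every $\chi\ne0$.

Formally, a commutator with $A$ has zero expectation value in an eigenstate. However, $D$ is unbounded and an eigenfunction need not be smooth, so this virial argument requires a proof.

We first bound $D$ on polynomials. Below, $C$ denotes constants that depend only on the shape. Define
\[
W[\chi]=\int_\Omega n\,\big(n|\nabla\chi|^2+|x\times\nabla\chi|^2\big).
\]
Integration by parts gives $W=(\chi,(-\nabla^2+E^2+5E)\chi)$. This is the classical operator of orthogonal polynomials on the ball \cite{DX}. It is symmetric, and it is triangular on monomials, with diagonal entry $l(l+5)$ at degree $l$. Thus $W\le l(l+5)\|\chi\|^2$ if $\deg\chi\le l$.

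Next, integrating $\nabla\cdot(xn|\chi|^2)$ over $\Omega$ gives $2\int|\chi|^2=5\|\chi\|^2+2\,{\rm Re}\int\chi^*nE\chi$. By the Cauchy--Schwarz inequality,
\[
\int_\Omega|\chi|^2\le5\|\chi\|^2+\int_\Omega|nE\chi|^2\le5\|\chi\|^2+W .
\]
Written out, $D$ is
\begin{align*}
D\chi={}&[x\times(x\times Bx)-nBx]\cdot\nabla\chi+2b\chi\\
&+\tfrac12P(nE\chi-2|x|^2\chi).
\end{align*}
Each term is controlled by the preceding estimates, so
\begin{equation}\label{eq:Dbound}
\|D\chi\|^2\le C(\|\chi\|^2+W[\chi])\le C(l+3)^2\|\chi\|^2 .
\end{equation}

Let $\pi_l$ project onto the polynomials of degree $l$ that are orthogonal to all polynomials of lower degree. These projections sum to the identity. Since $A$ is symmetric and raises the degree by at most two, $\pi_lA\pi_{l'}=0$ for $|l-l'|>2$. For a positive integer $d$, put $Y_d=\sum_ly_l\pi_l$, where $y_l=1$ for $l\le d$, $y_l=2-l/d$ for $d\le l\le2d$, and $y_l=0$ beyond.

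The commutator $[A,Y_d]$ has at most five block diagonals, each of norm at most $2\|A\|/d$. It also annihilates any given polynomial once $d$ is large. Hence $d\,[A,Y_d]\to0$ strongly.

Now suppose that $A\chi=\lambda\chi$ with $\|\chi\|<\infty$. Put $\chi_d=Y_d\chi$ and $\zeta_d=(A-\lambda)\chi_d=[A,Y_d]\chi$. Both are polynomials of degree at most $2d+2$, and $d\|\zeta_d\|\to0$. By Eq.~\eqref{eq:Dbound},
\[
(\chi_d,\Gamma\chi_d)=(\zeta_d,D\chi_d)-(\chi_d,D\zeta_d)\to0 .
\]
The left side tends to $(\chi,\Gamma\chi)$, so Eq.~\eqref{eq:positive} forces $\chi=0$. We have proved that {\it $A$ has no eigenvalue, whatever the radii $R_1,R_2,R_3$.}

\subsection{Continuous resonance line}\label{sub:line}

We next determine the spectrum. It is convenient to return to $u=\sqrt n\chi\in L^2(\Omega)$, so that $A=b+\frac12\sqrt nP\sqrt n$. The local spin-wave frequency, or symbol, is
\begin{equation}
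a(x,k)=b(x)+\tfrac12n(x)p(k).
\end{equation}
From $0\le P\le1$ we have $0\le A\le b+n/2\le\lambda_+$, where $\lambda_+=\max(\frac12,b_3)$. Conversely, take a wave packet localized near $x\in\Omega$ with carrier wave vector $\tau k$. Letting $\tau\to\infty$ and then shrinking the packet gives approximate eigenvectors with value $a(x,k)$. Since $a$ ranges over $[0,\lambda_+]$, the spectrum is exactly this interval. In physical units it is the band
\begin{equation}\label{eq:band}
-N_z\le\frac{\omega-\omega_L}{\omega_M}\le\max(\tfrac12,b_3)-N_z .
\end{equation}

To exclude a singular continuous part we follow the strategy of Ref.~\cite{CS}, adapted to the surface of the cloud. Let $\mathcal C$ be the class of operators $y+\sqrt nT\sqrt n$, where $y\in C^\infty(\bar\Omega)$ and $T$ is a classical pseudodifferential operator of order zero. It contains $A$. We use two standard theorems.

(a) {\it Symbol calculus} \cite{Seeley}. The principal symbol $y+n\sigma_T$ extends to a $*$-homomorphism from the $C^*$-algebra generated by $\mathcal C$ into $C(\bar\Omega\times S^2)$, and its kernel consists of compact operators. This is the theorem on $\mathbb R^3$ restricted to $\Omega$. It applies because $\sqrt n$ is a uniform limit of smooth functions and our operators commute with $1_\Omega$. In particular, a self-adjoint element with nonnegative symbol is nonnegative up to a compact operator.

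(b) {\it Mourre theory} \cite{Mourre}. Let $X$ generate a unitary group, and let all repeated commutators of $X$ with $A$ be bounded. Let $J$ be an open interval free of eigenvalues, with spectral projection $\Pi_J$. Suppose that $\Pi_J[X,A]\Pi_J\ge c\Pi_J$ up to a compact operator, with $c>0$. Then the spectrum in $J$ is absolutely continuous. Moreover, any vector in the domain of all powers of $X$ has a $C^\infty$ spectral density in $J$.

The symbol corresponding to Eq.~\eqref{eq:positive} is
\begin{align}
\gamma&=2|x\times Bx|^2+2n\big|(B-\tfrac p2)x\big|^2+\tfrac12nq\nonumber\\
&=2\,(B-a)x\cdot(B-\tfrac p2)x+\tfrac12nq .\label{eq:gamma}
\end{align}
Suppose that $\gamma=0$. If $n=0$, then $x$ is a unit eigenvector of $B$, so $a=b_i$ for some $i$. If $n>0$, then $p=0$ or $1$, and $Bx=px/2$, so $a=p/2$. Therefore $\gamma>0$ unless $a$ belongs to
\begin{equation}\label{eq:thresholds}
\mathcal T=\{0,\tfrac12,b_1,b_2,b_3\}.
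\end{equation}

Fix $\lambda_0\in[0,\lambda_+]\setminus\mathcal T$. By compactness, $\gamma\ge4c>0$ on the set $a=\lambda_0$. Choose a smooth $\eta$ with $0\le\eta\le1$, equal to 1 below $\frac12$ and to 0 above 1. For small $\delta>0$ define
\[
v=(B-\Lambda)x,\qquad \Lambda=\lambda_0+\eta(n/\delta)\,(b-\lambda_0),
\]
and cut off $v$ far from $\Omega$. Near the surface $\Lambda=b$, so $x\cdot v=bn$ there. Thus $v$ is tangent to the surface, and $v\cdot\nabla n=\beta n$ with $\beta\in C^\infty(\bar\Omega)$.

The flow of $v$ defines a unitary group on $L^2(\Omega)$ with generator $X=v\cdot\nabla+\frac12\nabla\cdot v$. The space $C_c^\infty(\Omega)$ is invariant and hence a core. On it,
\begin{align*}
&[X,y+\sqrt nT\sqrt n]\\
&\quad=v\cdot\nabla y+\sqrt n\,\big(\tfrac12\beta T+\tfrac12T\beta+[X,T]\big)\sqrt n ,
\end{align*}
which is again in $\mathcal C$. All repeated commutators with $A$ are therefore bounded. Also, $X$ preserves $\sqrt n\,C^\infty(\bar\Omega)$, so the uniform state $u=\sqrt n$ lies in the domain of every power of $X$.

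The symbol of $[X,A]$ is $v\cdot\nabla_xa-\nabla_x(v\cdot k)\cdot\nabla_ka$, which equals
\[
2(B-\Lambda)x\cdot(B-\tfrac p2)x+\tfrac12nq+\tfrac12n(x\cdot k)\nabla\Lambda\cdot\nabla_kp .
\]
On the set $a=\lambda_0$ we have $b-\lambda_0=-np/2$. It follows that $|\Lambda-a|\le\delta/2$ there. It also follows that $\nabla\Lambda=\eta\nabla b+\eta'(b-\lambda_0)\nabla n/\delta$ is bounded uniformly in $\delta$, and it vanishes for $n\ge\delta$. By Eq.~\eqref{eq:gamma}, the symbol on this set is $\gamma+O(\delta)$, which is at least $3c$ for small $\delta$.

By compactness again, $[X,A]+C_1(A-\lambda_0)^2-2c$ has a nonnegative symbol for a large enough constant $C_1$. Theorem (a) now gives the hypothesis of (b) on the interval $C_1(\lambda-\lambda_0)^2<c$, which has no eigenvalues by Sec.~\ref{sub:nomodes}. The finite set $\mathcal T$ carries no spectral weight, for the same reason.

We conclude that {\it the spectrum of $A$ is purely absolutely continuous, and the FMR line is an integrable function $I(\lambda)$ that is infinitely differentiable outside the at most five points \eqref{eq:thresholds}.}

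The Riemann--Lebesgue lemma now shows that the precession signal dies out:
\begin{equation}
S(t)=e^{iN_zt}\int I(\lambda)e^{-i\lambda t}d\lambda\to0\quad(t\to\infty).
\end{equation}
There is also a consequence for the discrete modes at finite $N$. Weak convergence to a probability measure without atoms implies uniform convergence of the distribution functions, so their jumps tend to zero. Hence Eq.~\eqref{eq:limit} gives
\begin{equation}\label{eq:Z}
\lim_{N\to\infty}\max_jZ_j=0 .
\end{equation}
At fixed $N$, the infinite-time average of $|S_N(t)|^2$ is $\sum_jZ_j^2\le\max_jZ_j$. The mean-square signal therefore vanishes in either order of the limits of long time and large $N$.

\subsection{Dependence on the aspect ratios}

As in Van Vleck's method \cite{VV}, the position and width of the line follow from its moments. Equations \eqref{eq:Phi} and \eqref{eq:A} give
\[
A1=\tfrac12(1-N_z)+\sum_ic_ix_i^2,\qquad c_i=\tfrac12(3b_i-1).
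\]
With the weight $n$, the averages of $x_i^2$, $x_i^4$ and $x_i^2x_j^2$ ($i\neq j$) are $1/7$, $1/21$ and $1/63$. The center of gravity of the line is thus
\begin{equation}\label{eq:center}
\omega_K=\omega_L+\tfrac27(1-3N_z)\,\omega_M .
\end{equation}
This is Eq.~\eqref{eq:Kittel} evaluated at the mean density $4n_0/7$. Being the expectation value in the uniform state, it is also the frequency that the SMA assigns to its single line.

The variance of $\lambda$ is $\frac2{63}\sum_ic_i^2-\frac2{441}(\sum_ic_i)^2$. Using Eq.~\eqref{eq:order}, we obtain the root-mean-square width $\Delta\omega$:
\begin{equation}\label{eq:width}
(\Delta\omega)^2=\frac{(\omega_K-\omega_L)^2}6+\frac{\omega_M^2}{14}\sum_i(b_i-N_z)^2 .
\end{equation}
The width therefore exceeds $1/\sqrt6\simeq41\%$ of the Kittel shift for every shape. For a spherical cloud, $N_z=\frac13$, $b_1=b_2=\frac15$ and $b_3=\frac35$. The SMA then predicts undisturbed Larmor precession. The actual band extends from $\omega_L-\omega_M/3$ to $\omega_L+4\omega_M/15$, and $\Delta\omega=2\omega_M/\sqrt{525}$.

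These formulas separate shape from density. The peak density enters only through the unit $\omega_M$, whereas $I(\lambda)$ depends only on the ratios of the radii. In particular, $(\omega_K-\omega_L)/\Delta\omega$ is a function of shape alone.

Two extreme shapes give elementary lines. For a thin disk normal to the field, $p\to0$ almost everywhere and $b_i\to1$. Then $A\to|x|^2$ strongly, and $I$ tends weakly to $\frac{15}4\sqrt\lambda\,(1-\lambda)$ on $[0,1]$. For a needle along the field, $p\to1$ and $b_i\to0$. Then $A\to n/2$, and $I$ tends weakly to $15\lambda\sqrt{1-2\lambda}$ on $[0,\frac12]$. The local-density picture is recovered in these limits.

By Eq.~\eqref{eq:h}, the small parameters of the theory are $\xi_d/R_i$, with $\xi_d=\sqrt{\hbar/2M\omega_M}$. At $n_0=3\times10^{20}\,{\rm m}^{-3}$, $\xi_d$ is about $2\,\mu$m for spin-1 $^{87}$Rb and $0.4\,\mu$m for $^{52}$Cr. Our result does not conflict with the use of the SMA in clouds smaller than $\xi_d$, where kinetic energy dominates the MDDI.

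\subsection{Spin current}

The identity \eqref{eq:positive} also shows how the signal is lost. At linear order, the current ${\bf J}_+$ of $F_+$ is proportional to $\phi\nabla u-u\nabla\phi$, which is $n\nabla\chi$ in the TF theory. Up to a positive constant, $\int|{\bf J}_+|^2/n$ is thus bounded below by $\int n|\nabla\chi|^2\ge W[\chi]$.

Let $\chi(t)=e^{-iAt}1$. The $j$th term of its power series is a polynomial of degree at most $2j$. By Eq.~\eqref{eq:Dbound}, the series converges in the norm $(\|\chi\|^2+W)^{1/2}$, and $D$ may be applied term by term. This gives $\partial_tD\chi=-iAD\chi+i\Gamma\chi$, and hence
\begin{equation}\label{eq:growth}
{\rm Im}\,(\chi(t),D\chi(t))=\int_0^t(\chi(s),\Gamma\chi(s))\,ds .
\end{equation}

In the $u$ representation, $\Gamma$ differs by a compact operator from an element of $\mathcal C$ with symbol $\gamma$. The only term to check is the one with two factors of $P$ in Eq.~\eqref{eq:Gamma}. Its intermediate restriction to $\Omega$ can be replaced by a smooth cutoff, because $(1-1_\Omega)P\sqrt n=(1-1_\Omega)[P,\sqrt n]$ is compact on $L^2(\mathbb R^3)$.

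Choose a continuous real function $\Theta$ that vanishes near $\mathcal T$ and has $\Theta(A)1\ne0$. Then $\gamma\ge c'\Theta(a)^2$ for some $c'>0$. By (a), $\Gamma\ge c'\Theta(A)^2$ up to a compact operator. Absolute continuity implies that $\chi(s)\to0$ weakly, so the compact term drops out at long times. The integrand in Eq.~\eqref{eq:growth} is therefore eventually larger than a positive constant. Since $\|\chi(t)\|$ is conserved, Eq.~\eqref{eq:Dbound} yields
\begin{equation}
\liminf_{t\to\infty}\frac1{t^2}\int_\Omega\frac{|{\bf J}_+|^2}{n}>0 .
\end{equation}
The number of flipped spins stays constant, but the uniform precession is converted into an ever finer spin texture. This proves, in the TF limit, the generation of spin currents of the kind seen numerically in Ref.~\cite{YT}. At finite $N$, the kinetic energy eventually limits the growth.

\section{CONCLUSION}\label{sec:concl}

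We derived the TF limit of the spin-wave equation of a polarized spinor dipolar BEC and determined its spectrum. A uniform ellipsoid has a complete set of sharp magnetostatic modes, whereas the parabolic condensate has none. Its spectrum is the purely absolutely continuous band \eqref{eq:band}, and the weight of every individual GP mode vanishes as in Eq.~\eqref{eq:Z}. Kittel's formula survives as the center of gravity \eqref{eq:center} of a line with the intrinsic width \eqref{eq:width}.

These results hold for any spin, any trap anisotropy and $0<\epsilon_{\rm dd}<1$, within the linear response of the Larmor-averaged mean-field theory. We have not treated weak or oblique fields or large tipping angles. We also have not obtained the rate of convergence in $N$, or the behavior of $I(\lambda)$ at the points \eqref{eq:thresholds}, which determines how fast the signal decays at long times.

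\end{document}
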